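\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Generic replica symmetric field theory of the Ising spin glass beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cubic replica field theory of the short range Ising spin glass in a magnetic field has three masses and eight couplings, and has been treated in full only at one loop. We block-diagonalise the operator that exchanges one line between two others. This gives in closed form the replica factors of all graphs of the mass operator through four loops, of all cubic vertex graphs through three loops, and of ladders of any length. The masses, the couplings and the replica number $n$ are arbitrary. The two-loop masses and the two-loop flow of the eight couplings follow explicitly. As an application, we compute to second order the universal replica number at which the de Almeida-Thouless surface reaches zero field in $6-\epsilon$ dimensions: $n_c=2\epsilon-13.67\,\epsilon^2$.
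\end{abstract}

\section{Introduction}

Whether the de Almeida-Thouless (AT) transition \cite{AT} survives in finite dimensions is a central question about the Ising spin glass. It can be approached from the replica symmetric side. Temesv\'ari, De Dominicis and Pimentel \cite{TDP} constructed the appropriate field theory, in which replicon (R), anomalous (A) and longitudinal (L) modes interact through eight cubic couplings. They introduced a canonical form of these couplings and computed the three masses at one loop. They also stressed the role of the replica number $n$, known in mean-field theory from the work of Kondor \cite{Kondor}.

Later work on the full model has, to our knowledge, stayed at one loop. It includes the flow equations \cite{PTD,TD}, the quartic couplings \cite{T07}, and the AT surface in $d=6-\epsilon$ \cite{T08,PT,T17}, whose interpretation is disputed \cite{MB,HR}. In particular, Temesv\'ari \cite{T08} found that this surface disappears when $n$ exceeds $n_c=2\epsilon+O(\epsilon^2)$. Higher orders are known for reduced models. The theory of the replicon alone \cite{BR}, with two couplings, has been taken to two and three loops \cite{CY,CHRSY}. The models for the zero-field transition and the Nishimori point have reached five loops \cite{five}. These calculations do not describe the region where the three modes have different, finite masses, and that is where the AT surface is located.

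The purpose of this paper is to solve the replica algebra of the full model well beyond one loop. We obtain:
\begin{itemize}
\item the replica factor of every mass graph through four loops and of every cubic vertex graph through three loops, in terms of explicit matrices of size at most $5\times5$;
\item the two-loop masses and the two-loop flow of all eight couplings, for any $n$;
\item the $\epsilon^2$ term of $n_c$, Eq.~(\ref{nc}).
\end{itemize}
Momentum integrals are evaluated only for the last item. We make no claim about a fixed point governing the AT transition itself.

Our method is the recoupling calculus of group theory \cite{Cvit}, with tensors of the permutation group like those used for the Potts model \cite{CJV}. The reduction of cubic graphs to a few invariants is also standard \cite{BKM}. The new step is the evaluation of these invariants for the generic replica symmetric vertex.

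The paper is organised as follows. Sec.~\ref{model} reduces the replica sums to closed ladders, which are evaluated in Sec.~\ref{rung}. Sec.~\ref{two} gives the two-loop masses and flow equations, and Sec.~\ref{ATsec} treats the AT surface. Appendix A contains the contractions behind Sec.~\ref{rung}, Appendix B a table for the nonplanar vertex, and Appendix C the two-loop integrals.

\section{The cubic model and the reduction of its graphs}\label{model}

The fields $\phi^{\al\be}=\phi^{\be\al}$, $\phi^{\al\al}=0$, have the scalar product $\langle\phi,\psi\rangle=\sum_{\al<\be}\phi^{\al\be}\psi^{\al\be}$. The Lagrangean density is
\begin{equation}
\mathcal L=\half\langle\phi,(-\nabla^2+r)\phi\rangle-\tfrac16W(\phi,\phi,\phi).
\end{equation}
The mass $r$ equals $r_i$ on the subspace $i=R,A,L$, and $G_i(k)=1/(k^2+r_i)$. The dimensions are $d_R=n(n-3)/2$, $d_A=n-1$ and $d_L=1$. As in Ref.~\cite{TDP}, we expand about the exact order parameter, so tadpoles are absent. We abbreviate
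\[
u=\frac1{n-2},\qquad v=\frac1{(n-1)(n-2)},\qquad \ell_0^2=\frac2{n(n-1)}.
\]

A replicon field is a symmetric matrix $X$ with zero diagonal and zero row sums, of squared norm $\half\tr X^2$. An anomalous field is $\sqrt u\,(x_\al+x_\be)$ with $\sum x_\al=0$, of squared norm $\sum x_\al^2$. The canonical vertices of Ref.~\cite{TDP} become
\begin{equation}\label{vert}
\begin{gathered}
W_{RRR}=a\tr X_1X_2X_3+\half b\sum(X_1)_{\al\be}(X_2)_{\al\be}(X_3)_{\al\be},\\
W_{RRA}=c\sum(X_1X_2)_{\al\al}x_\al,\qquad W_{RAA}=e\,x_1^TXx_2,\\
W_{AAA}=f\sum x_{1\al}x_{2\al}x_{3\al},\qquad W_{iiL}=\ell_i\langle\phi_1,\phi_2\rangle,
\end{gathered}
\end{equation}
where the L leg is a unit vector. In terms of the couplings $g_1,\dots,g_8$ of that paper,
\begin{gather*}
a=g_1,\quad b=g_2,\quad c=2\sqrt u\,g_3,\quad e=4ug_5,\quad f=8u^{3/2}g_6,\\
\ell_R=2\ell_0g_4,\quad \ell_A=4u\ell_0g_7,\quad \ell_L=\ell_0^3g_8 .
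\end{gather*}
We work at large integer $n$. In the original variables every replica sum is a polynomial in $n$, so the continuation is unambiguous.

Label each line of a graph by R, A or L. The graph is then a scalar momentum integral times a replica factor. The three subspaces are irreducible and inequivalent under permutations. A two-point graph is therefore a multiple of the identity on each of them, found by joining its legs and dividing by $d_i$. A three-point graph is again of the form (\ref{vert}), and its couplings are found by contracting it with a test vertex. So we need only closed graphs, with possibly different couplings at each vertex. Three rules simplify them.
\begin{enumerate}
\item An L line is deleted. An end lying on a line $i$ leaves the factor $\ell_i$. A remaining R or A line whose removal disconnects the graph gives zero.
\item A bubble of lines $j,l$ on a line $i$ gives the factor $\theta_{ijl}/d_i$. Here $\theta_{ijl}$ is the closed graph with two vertices and three lines.
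\item A triangle is replaced by a vertex. Its couplings are determined by the tetrahedron obtained on attaching a test vertex.
\end{enumerate}

The reduction can stop only at a simple cubic graph without triangles. Mass graphs through four loops and vertex graphs through three loops close into graphs with at most eight vertices. Exactly three connected triangle-free cubic graphs are that small \cite{atlas}: the bipartite graph $K_{3,3}$, the cube and the Wagner graph.

All three are closed ladders. Let $T$ add one rung between two lines, and let $P$ interchange the lines. Then
\begin{equation}\label{three}
K_{3,3}=\tr(TTTP),\qquad\text{cube}=\tr(TTTT),\qquad\text{Wagner}=\tr(TTTTP),
\end{equation}
where each factor carries its own labels and couplings. It remains to find $T$ for R and A lines. The bubbles and tetrahedra will come out as well.

\section{Block-diagonalisation of the rung operator}\label{rung}

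\subsection*{The rung}

The orthogonal projection of a symmetric matrix $S$ on the replicon subspace is
\begin{equation}\label{Pi}
(\Pi S)_{\al\be}=S_{\al\be}-u(\bar S_\al+\bar S_\be)+v\sum_\ga\bar S_\ga\quad(\al\ne\be),
\qquad \bar S_\al=\sum_{\be\neq\al}S_{\al\be}.
\end{equation}
Let two fields $\phi_1,\phi_2$ enter a vertex. By Eq.~(\ref{vert}), the third leg has the replicon component $\Pi S$. Its anomalous component is the zero-sum part of $\rho\nu_\al$. The ingredients are
\[
\begin{array}{c|c|c|cccc}
\text{fields}&S_{\al\be}&\nu_\al&\xi&\kappa&\rho&\iota\\ \hline
X_1,X_2&a\{X_1,X_2\}_{\al\be}+b(X_1)_{\al\be}(X_2)_{\al\be}&(X_1X_2)_{\al\al}&2a&b-2a&c&2\\
X,x&c(x_\al+x_\be)X_{\al\be}&(Xx)_\al&0&c&e&0\\
x_1,x_2&e(x_{1\al}x_{2\be}+x_{2\al}x_{1\be})&x_{1\al}x_{2\al}&2e&-2e&f&1
\end{array}
\]
In each case $S_{\al\al}=\xi\nu_\al$, $\bar S_\al=\kappa\nu_\al$ and $\sum\nu_\al=\iota\langle\phi_1,\phi_2\rangle$.

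A matrix element of the rung is the scalar product of the third legs of its upper and lower vertices. Primes will refer to the lower line. Let $\cS$ and $\cN$ be the operators with matrix elements $\half\tr SS'$ and $\sum\nu_\al\nu'_\al$. Eq.~(\ref{Pi}) gives, for a replicon and an anomalous rung,
\begin{equation}\label{T}
T_R=\cS-(\half\xi\xi'+u\kappa\kappa')\,\cN+\half v\kappa\kappa'\iota\iota',\qquad
T_A=\rho\rho'\Big(\cN-\frac{\iota\iota'}n\Big).
\end{equation}
For each block, the coefficients are read from the row of the table that holds the incoming and outgoing labels of the line concerned.

\subsection*{The channels}

These operators commute with permutations. They act separately in each channel $\lambda$, an irreducible representation denoted by its Young diagram without the first row. Call a tensor $z$ \emph{harmonic} if it vanishes when two indices coincide and has zero sum over each index. The channel $\lambda$ is carried by harmonic tensors of rank $|\lambda|$ and symmetry type $\lambda$. Below we construct the following numbers of states:
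\[
\begin{array}{c|c|ccc}
\lambda&d_\lambda&RR&RA\text{ or }AR&AA\\ \hline
\emptyset&1&1&0&1\\
{[1]}&n-1&1&1&1\\
{[2]}&n(n-3)/2&2&1&1\\
{[11]}&(n-1)(n-2)/2&1&1&1\\
{[3]}&n(n-1)(n-5)/6&1&1&0\\
{[21]}&n(n-2)(n-4)/3&2&1&0\\
{[111]}&(n-1)(n-2)(n-3)/6&1&0&0\\
{[4]}&n(n-1)(n-2)(n-7)/24&1&0&0\\
{[31]}&n(n-1)(n-3)(n-6)/8&1&0&0\\
{[22]}&n(n-1)(n-4)(n-5)/12&1&0&0
\end{array}
\]
Their scalar products are nondegenerate for large $n$. Their dimensions add up to $d_R^2$, $d_Rd_A$ and $d_A^2$ in the three columns, so the list is complete. A closed ladder with any number $m$ of rungs therefore equals
\begin{equation}\label{ladder}
\sum_\lambda d_\lambda\,\tr\big(T^{(1)}_\lambda\cdots T^{(m)}_\lambda\big)
\qquad\text{or}\qquad
\sum_\lambda d_\lambda\,\tr\big(T^{(1)}_\lambda\cdots T^{(m)}_\lambda P_\lambda\big),
\end{equation}
without or with a twist. The labels of the two long lines select blocks of the matrices.

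We write a state as a bilinear form in an upper field ($X$ or $x$) and a lower field ($X'$ or $x'$). The following actions of $\cN$ and $\cS$ are derived in Appendix A.

\paragraph{Rank four.} The states are $\sum z_{\al\be\ga\de}X_{\al\be}X'_{\ga\de}$, and $\cN=0$. For $[4]$, $[31]$ and $[22]$ respectively,
\begin{equation}\label{rank4}
\cS=4aa',\ 0,\ -2aa',\qquad P=1,\ -1,\ 1 .
\end{equation}

\paragraph{Rank three.} Let $s,t,p$ transpose the index positions $(12),(13),(23)$ of $z_{\al\be\ga}$. The RR, RA and AR states are the contractions of $z$ with $X_{\al\be}X'_{\al\ga}$, $X_{\al\be}x'_\ga$ and $x_\be X'_{\al\ga}$. We take $sz=z$ in the second case and $tz=z$ in the third. Put
\begin{gather*}
E=\operatorname{diag}\big(1,\tfrac{1+s}2,\tfrac{1+t}2\big),\qquad
H=\operatorname{diag}\big(1-u(2+s+t),\,2,\,2\big),\\
C=(1-2u)(1+p)+2u\sum_{\pi\in S_3}\pi .
\end{gather*}
With columns denoting the incoming state,
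\begin{equation}\label{rank3}
\begin{aligned}
\cN&=E\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix}H,\\
\cS&=E\begin{pmatrix}ba's+ab't&ac't&ca's\\ac't&ae't&0\\ca's&0&ea's\end{pmatrix}H
+\operatorname{diag}(aa'C,0,0).
\end{aligned}
\end{equation}
The operator $P$ applies $p$ and interchanges RA and AR. The channels $[3]$, $[21]$ and $[111]$ are obtained by inserting the three irreducible representations of $S_3$.

\paragraph{Rank two.} Let $z_{\be\al}=\chi z_{\al\be}$, with $\chi=1$ for $[2]$ and $\chi=-1$ for $[11]$. The states $B_M,B_D,B_{RA},B_{AR},B_{AA}$ are the contractions of $z_{\al\be}$ with
\[
(XX')_{\al\be},\qquad X_{\al\be}X'_{\al\be},\qquad X_{\al\be}x'_\be,\qquad x_\al X'_{\al\be},\qquad x_\al x'_\be .
\]
For $\chi=-1$ the state $B_D$ vanishes. The operator $P$ multiplies by $\chi$ and interchanges RA and AR. To an RR state $B$ we attach the constants
\[
\begin{array}{c|ccc}
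&B_M,\ \chi=-1&B_M,\ \chi=1&B_D\\ \hline
y_0&0&6u-4u^2-8v&2-8u+4u^2+8v\\
y_1&1-u-2u^2&1-u-2u^2&2u^2\\
y_2&u-2u^2&u-2u^2-4v&-2u+2u^2+4v\\
\mu&(n-3)(1-4u^2)&n-3-4u+4u^2+8v&6u-4u^2-8v\\
C_M&0&2+8v&-8v\\
C_D&0&-4u-8u^2&2+8u^2
\end{array}
\]
Define also $\tilde y=y_1+y_2$, $\tilde y_0=y_0-(1+\chi)y_2$, $\tilde\mu=\mu-(1+\chi)\tilde y$ and $\omega_\chi=1-u-(1+\chi)/n$. Then
\begin{equation}\label{rank2}
\begin{aligned}
\cN B&=y_1B_M+\tilde y_0B_D+(\tilde y_0-\tilde y)(B_{RA}+B_{AR})+\mu B_{AA},\\
\cN B_{RA}&=B_D-uB_M+\omega_\chi(B_{RA}+B_{AA})+(\chi+2u)B_{AR},\\
\cN B_{AA}&=B_M+B_{RA}+B_{AR},\\[3pt]
\cS B&=[aa'(\mu+C_M)+(ab'+ba')y_2]B_M\\
&\quad+[aa'C_D-(ab'+ba')\tilde y+\half bb'y_0]B_D\\
&\quad+c'(a\tilde\mu+by_0)B_{RA}+c(a'\tilde\mu+b'y_0)B_{AR}+cc'y_0B_{AA},\\
\cS B_{RA}&=ac'\big(\omega_\chi-\tfrac{1+\chi}n\big)B_M+c'(2ua+\omega_\chi b)B_D\\
&\quad+e'[(1+2\chi u)a+\chi\omega_\chi b]B_{RA}\\
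&\quad+\omega_\chi[(1+\chi)cc'B_{AR}+\chi ce'B_{AA}],\\
\cS B_{AA}&=cc'B_D+\chi(ce'B_{RA}+ec'B_{AR}+ee'B_{AA}).
\end{aligned}
\end{equation}
The action on $B_{AR}$ follows by interchanging RA with AR and primed with unprimed couplings. In units of $\sum z_{\al\be}^2$ the scalar products are
\[
\langle B,B_M\rangle=\mu,\quad\langle B,B_D\rangle=y_0,\quad\langle B_{RA},B_{RA}\rangle=\omega_\chi,\quad\langle B_{AA},B_{AA}\rangle=1 .
\]

\paragraph{Bubbles and tetrahedra.} A vertex with one replicon leg is a state $V$ of the channel $[2]$, namely $aB_M+\half bB_D$, $cB_{RA}$, $cB_{AR}$ or $eB_{AA}$. Hence $\theta=2d_R\langle V,V\rangle$. Likewise every tetrahedron with an R line is $2d_R\langle V',TV\rangle$. Graphs of A lines alone are contractions of the projector $\de_{\al\be}-1/n$, as in the Potts model. Put $\omega=\omega_+$ and
\begin{align*}
\hat\mu&=(n-3-4u+4u^2+8v)a+(3u-2u^2-4v)b,\\
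\hat y&=(6u-4u^2-8v)a+(1-4u+2u^2+4v)b .
\end{align*}
The bubbles are
\begin{equation}\label{theta}
\begin{gathered}
\theta_{RRR}=d_R(2a\hat\mu+b\hat y),\qquad\theta_{RRA}=2d_R\omega c^2,\qquad\theta_{RAA}=2d_Re^2,\\
\theta_{AAA}=(n-1)(n-2)f^2/n,\qquad\theta_{iiL}=d_i\ell_i^2 .
\end{gathered}
\end{equation}
The tetrahedra $\mathcal T$ are classified by the figure that their A lines form:
\begin{equation}\label{tet}
\begin{array}{l|l||l|l}
\text{A lines}&\mathcal T/d_R&\text{A lines}&\mathcal T/d_R\\ \hline
\text{none}&2\hat\mu a_1+\hat yb_1&\text{path of three}&2\omega(1+2u)c^2e^2\\
\text{one}&2\omega c^2Q&\text{square}&2(1+2v)e^4\\
\text{two adjacent}&2c^2e(\hat y-u\hat\mu)&\text{triangle and tail}&2\omega ce^2f\\
\text{two opposite}&2\omega(2\omega-u-2u^2)c^4&\text{five}&-2e^2f^2/n\\
\text{triangle}&2e^3\hat\mu&\text{six}&2f^4/(vn^3)\\
\text{star}&2\omega(\omega-2/n)c^3f&&
\end{array}
\end{equation}
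Here
\begin{align*}
a_1&=(n-3-6u+12u^2+8u^3+24v)a^3+(9u-12u^2-12u^3-24v)a^2b\\
&\quad+3(-u+u^2+2u^3+2v)ab^2-u^3b^3,\\
b_1&=-24u(1+2u)a^3+6(-1+12u^2+4v)a^2b+6(3u-6u^2-4v)ab^2\\
&\quad+(1-6u+6u^2+6v)b^3,\\
Q&=(n-5-6u+28u^2+8u^3+8v)a^2+(14u-24u^2-8u^3-8v)ab\\
&\quad+(1-5u+5u^2+2u^3+2v)b^2 .
\end{align*}
In each entry the symmetries of the labelled tetrahedron permute its RRR vertices in all possible ways. Unequal couplings are therefore handled by polarisation.

The tetrahedra carry the same information as the one-loop vertices of Refs.~\cite{PTD,TD}. For example, put $n=0$, $a=w_1$ and $b=2w_2$. We recover the Bray-Roberts polynomials \cite{BR},
\[
a_1=14w_1^3-36w_1^2w_2+18w_1w_2^2+w_2^3,\qquad
\half b_1=24w_1^2w_2-60w_1w_2^2+34w_2^3 .
\]

\paragraph{Ranks one and zero.} The states of the channel $[1]$ are the vertices $W_{ijA}$. After normalisation, a matrix element of $T$ between two of them is $\mathcal T/\sqrt{\theta_{ijA}\theta_{i'j'A}}$, with unit couplings at these two vertices. The states of the channel $\emptyset$ are the identities on R and on A. The element of $T_l$ between them is $\theta_{ijl}/\sqrt{d_id_j}$. In both channels $P$ merely interchanges RA and AR.

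Every matrix in Eq.~(\ref{ladder}) is now known. With the three rules and Eq.~(\ref{three}), this determines all replica factors of the masses through four loops and of the vertices through three loops.

\section{Illustration: two-loop masses and flow equations}\label{two}

At two loops the self-energy consists of a nested bubble and a bubble with a crossbar. Each has the symmetry factor $\half$. With $\int_k=\int d^dk/(2\pi)^d$, the inverse propagator of the mode $i$ is
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma_i(p)&=p^2+r_i-\frac1{2d_i}\sum_{jl}\theta_{ijl}\int_kG_j(k+p)G_l(k)\\
&-\frac1{2d_i}\sum_{jlmm'}\frac{\theta_{ijl}\theta_{lmm'}}{d_l}
\int_{kk'}G_j(k+p)G_l(k)^2G_m(k')G_{m'}(k-k')\\
&-\frac1{2d_i}\sum_{jlj'l'm}\mathcal T^{\,i\,m}_{jl,j'l'}
\int_{kk'}G_j(k+p)G_l(k)G_m(k-k')G_{j'}(k'+p)G_{l'}(k').
\end{aligned}
\end{equation}
The tetrahedron has the vertices $(ijl)$, $(ij'l')$, $(jj'm)$ and $(ll'm)$. It is read from Eq.~(\ref{tet}), or from rule 1 if it has an L line. At $p=0$ the first line reproduces the three masses of Ref.~\cite{TDP}, with the loop parameter absorbed in the couplings.

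For the flow we use the minimal subtraction coefficients of a general cubic theory \cite{BKM,GJP}, and absorb $(4\pi)^{-3/2}$ in $W$. The resulting equations apply at scales above the three masses. Let $\sigma_i=\sum_{jl}\theta_{ijl}/d_i$. The anomalous dimensions are
\begin{equation}
\gamma_i=\frac{\sigma_i}{12}+\frac1{18d_i}\sum_{jlj'l'm}\mathcal T^{\,i\,m}_{jl,j'l'}
-\frac{11}{432d_i}\sum_{jl}\theta_{ijl}\sigma_l .
\end{equation}

The vertex graphs are gradients of closed graphs. We take $\nabla$ on the eight-dimensional space of couplings, with the metric $\langle W,W\rangle=\sum_{ijl}\theta_{ijl}$. The triangle is $\Delta=\frac14\nabla\sum\mathcal T$, where the sum runs over all labellings. Let $\Delta_\sigma$ be the same triangle weighted by the sum of $\sigma$ over its three internal lines. The remaining two-loop vertex terms are $-\frac18\nabla\langle\Delta,\Delta\rangle$ and the nonplanar $-\frac1{12}\nabla K_{3,3}$.

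With all labels summed, $\tr T^3=\langle\Delta,\Delta\rangle$. Hence
\[
K_{3,3}=\langle\Delta,\Delta\rangle-2\tr_-T^3,
\]
where $\tr_-$ runs over the states with $P=-1$. The eight flow equations are
\begin{equation}\label{beta}
\begin{aligned}
\beta(W)_{ijl}&=\Big(-\frac\epsilon2+\gamma_i+\gamma_j+\gamma_l\Big)W_{ijl}\\
&\quad+\Big[-\Delta+\frac7{72}\Delta_\sigma-\frac5{24}\nabla\langle\Delta,\Delta\rangle+\frac16\nabla\tr_-T^3\Big]_{ijl}.
\end{aligned}
\end{equation}
The blocks entering $\tr_-$ are listed in Appendix B. At three loops the scalar coefficients are also known \cite{GJP}, and Sec.~\ref{rung} supplies every replica factor that multiplies them.

\section{The de Almeida-Thouless surface to order $\epsilon^2$}\label{ATsec}

Near the zero-field fixed point the relevant model has the vertex $W=w\tr\phi^3$ and a source $-h\sum_{\al<\be}\phi^{\al\be}$, with $h$ proportional to the squared magnetic field \cite{T08}. In units of $w$ its couplings are
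\begin{equation}\label{w1}
\begin{gathered}
a=1,\quad b=0,\quad c=-2\sqrt u,\quad e=1-2u,\quad f=-2(3-2u)\sqrt u,\\
(\ell_R,\ell_A,\ell_L)=(-2,\,n-4,\,2n-4)\,\ell_0 .
\end{gathered}
\end{equation}
Shift the field by the order parameter $q$, and put $r=2wq$. The masses split:
\[
r_A=r_R+(1-n/2)r,\qquad r_L=r_R+(1-n)r .
\]
At fixed bare parameters, $dr_i/dq=-w\ell_i/\ell_0$.

We study $\Psi=h/q-\Gamma_R(0)$ on the AT surface $\Gamma_R(0)=0$. The value $n_c$ is the zero of $\Psi$. We expand with massless replicon lines, so that $r_R$ is a counterterm inserted in lines of all three kinds. We use dimensional regularisation with $\de=\epsilon/2$, set $r=1$ for the moment, and absorb $(4\pi)^{-d/2}$ in $w^2$. Let $\tau=\Gamma(\de-2)$, so that $\int G_i=\tau r_i^{2-\de}$.

At tree level $\Psi=-n/2$. At one loop the equation of state and the replicon self-energy $\Sigma_R$ contribute
\begin{align}
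\Psi_1&=\frac{2w^2}{n(n-1)}\int\big[n(n-3)G_R-(n-1)(n-4)G_A-2(n-2)G_L\big]+\Sigma_R(0)\notag\\
&=w^2\tau\Big\{4(3-n)(1-n)^{-\de}+\frac{4-n}2\Big[n-6+\de\,\frac{4-n}{2-n}\Big]\Big(1-\frac n2\Big)^{-\de}\Big\}.\label{Psi1}
\end{align}
The braces equal $\half n(2-n)+\de(4+6n)+O(n^2\de,n\de^2)$. At $n=0$ they are exactly $4\de$.

Since $n_c=O(\epsilon)$, the two-loop term is needed only at $n=0$. Appendix C obtains it from Eq.~(\ref{Gamma}):
\begin{equation}\label{Psi2}
\Psi_2=w^4\tau^2\big[-16\de+K\de^2+O(\de^3)\big],\qquad
K=\frac{352}3+\frac{52\pi^2}3-\frac{508}3\,\mathcal C .
\end{equation}
Here $\mathcal C=\frac4{\sqrt3}\operatorname{Cl}_2(\pi/3)=2.343907\ldots$, and $\operatorname{Cl}_2$ is the Clausen function.

Let $g$ be the renormalised squared coupling at the momentum scale $M$, so that $2\de\tau w^2=M^{2\de}gZ_3^2/Z_\phi^3$. The vertex and field factors are
\[
Z_3=1+\frac{(2-n)g}{2\de}+\dots,\qquad Z_\phi=1+\frac{(2-n)g}{6\de}+\dots
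\]
The renormalised values of $r$ and $\Psi$ are $rZ_\phi/Z_3$ and $Z_\phi\Psi$. Thus $Z_3\Psi/r$ must be finite. We choose $M^2=rZ_\phi/Z_3$. At $n=0$ the expansion parameter is then
\[
2\de\tau w^2r^{-\de}=g\big(1+g/\de-\tfrac23g+\dots\big).
\]
The pole of $\Psi_1$ cancels against $-nZ_3/2$. The pole $-4g^2/\de$ of $\Psi_2$ cancels against the renormalisation of $\Psi_1$, which is a check on Eq.~(\ref{Psi2}). Up to terms of third order in $n$, $g$ and $\de$,
\begin{equation}\label{Psiren}
\frac{Z_3\Psi}r=-\frac n2+(2+3n)g+\Big(\frac K4-\frac43\Big)g^2 .
\end{equation}

For the vertex (\ref{w1}), Appendix B gives $\sigma_i=2(n-2)g$, $\Delta=(n-2)gW$ and $\tr_-T^3$. To the same accuracy, Eq.~(\ref{beta}) yields the fixed point condition
\[
\de=(1-n/2)g+\tfrac{67}9g^2 .
\]
We insert its solution in Eq.~(\ref{Psiren}) and solve for $n$:
\begin{equation}\label{nc}
\boxed{\;n_c=2\epsilon+\Big[\frac{131}9+\frac{13\pi^2}6-\frac{254}{3\sqrt3}\operatorname{Cl}_2\Big(\frac\pi3\Big)\Big]\epsilon^2+O(\epsilon^3).\;}
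\end{equation}
The bracket equals $-13.673$.

Because $\Psi$ renormalises multiplicatively, its zero at the fixed point is universal. The leading term is that of Ref.~\cite{T08}. For $n<n_c$ the replicon mass vanishes at a positive $h$, proportional to $n_c-n$. This remains so at $n=0$ for small $\epsilon$. For $n>n_c$ the replica symmetric phase has no such instability in the scaling region.

The correction is negative and large. It reaches half the leading term at $\epsilon\simeq0.07$, so the one-loop estimate is quantitative only very close to six dimensions. Eq.~(\ref{nc}) locates the perturbative zero of the replicon mass. It does not determine the nature of the transition there, and two terms do not permit an extrapolation to integer $d<6$.

\appendix
\section{Contractions for the rung operator}

A state $B$ is represented by the tensor $F$ for which $B(\phi,\psi)=\langle F,\phi\otimes\psi\rangle$. To find $F$, we apply the projector (\ref{Pi}) to each replicon leg of the form and subtract the mean on each anomalous leg. We then substitute $F$ for the two incoming fields in $\sum\nu_\al\nu'_\al$ and $\half\tr SS'$.

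For an RR state put $Y_{\al\be\ga}=F_{\al\be,\al\ga}$, $D_{\al\be}=Y_{\al\be\be}$ and $M_{\be\ga}=\sum_\al Y_{\al\be\ga}$. Multiplying out the table of Sec.~\ref{rung} gives, for outgoing RR,
\begin{equation}\label{RRRR}
\begin{aligned}
\cN:&\quad\sum Y_{\al\be\ga}X_{\al\be}X'_{\al\ga},\\
\cS:&\quad aa'\sum F_{\al\be,\ga\de}X_{\be\ga}X'_{\de\al}\\
&\quad+\sum\big[aa'M_{\be\ga}+ba'Y_{\be\al\ga}+ab'Y_{\ga\be\al}+\half bb'\de_{\be\ga}D_{\al\be}\big]X_{\al\be}X'_{\al\ga}.
\end{aligned}
\end{equation}
We call the first term of $\cS$ the crossed term. For outgoing RA,
\begin{align*}
\cN:&\quad\sum Y_{\al\be\ga}X_{\al\be}x'_\ga,\\
\cS:&\quad c'\sum(aM_{\be\al}+bD_{\al\be})X_{\al\be}x'_\al+ac'\sum Y_{\ga\be\al}X_{\al\be}x'_\ga .
\end{align*}
For outgoing AA the two forms are $\sum M_{\be\ga}x_\be x'_\ga$ and $cc'\sum D_{\al\be}x_\al(x'_\al+x'_\be)$.

For an incoming RA state with tensor $Z_{\al\be,\ga}$ we find
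\[
\begin{array}{c|l|l}
\text{out}&\cN&\cS\\ \hline
RR&Z_{\al\be,\ga}X_{\al\be}X'_{\al\ga}&c'[aZ_{\ga\be,\ga}+aZ_{\be\ga,\al}+b\de_{\be\ga}Z_{\al\be,\al}]X_{\al\be}X'_{\al\ga}\\
RA&Z_{\al\be,\al}X_{\al\be}x'_\al&e'[aZ_{\al\ga,\ga}x'_\be+aZ_{\be\ga,\al}x'_\ga+b\de_{\be\ga}Z_{\al\be,\al}x'_\be]X_{\al\be}\\
AR&Z_{\al\be,\ga}x_\be X'_{\al\ga}&cc'Z_{\al\be,\al}(x_\al+x_\be)X'_{\al\be}\\
AA&Z_{\al\be,\al}x_\be x'_\al&ce'Z_{\al\be,\al}(x_\al+x_\be)x'_\be
\end{array}
\]
Each entry is summed over the indices it contains. An incoming AA state of rank two has the tensor $z$ itself, and is substituted directly.

Two observations do all the sums. A term vanishes if some index occurs in only one outgoing field and nowhere else. It also vanishes if a Kronecker symbol identifies the two indices of a replicon.

\subsection*{Rank four}
No projection is needed and $Y=0$, so only the crossed term survives. The relabelling $\al\leftrightarrow\be$, $\ga\leftrightarrow\de$ shows that it vanishes for $P=-1$. For $P=1$ it maps $F_{\al\be,\ga\de}$ to $2(F_{\al\ga,\be\de}+F_{\al\de,\be\ga})$. This is $4F$ for $[4]$. For $[22]$ the cyclic sum of $F$ vanishes, and the result is $-2F$. Eq.~(\ref{rank4}) follows.

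\subsection*{Rank three}
The RA state has $Z=2z$. For the RR state put $U_{\al;\ga\de}=z_{\ga\al\de}+z_{\de\al\ga}$ and $U'_{\al\be;\ga}=z_{\al\be\ga}+z_{\be\al\ga}$. Then
\begin{align*}
F_{\al\be,\ga\de}&=\de_{\al\ga}z_{\al\be\de}+\de_{\al\de}z_{\al\be\ga}+\de_{\be\ga}z_{\be\al\de}+\de_{\be\de}z_{\be\al\ga}\\
&\quad-u(1-\de_{\al\be})(U_{\al;\ga\de}+U_{\be;\ga\de})-u(1-\de_{\ga\de})(U'_{\al\be;\ga}+U'_{\al\be;\de}).
\end{align*}
Hence $Y=[1-u(2+s+t)]z$ and $M=D=0$. In the crossed term, the first line contributes $(1+p)z$. In the second line only the parts with $\de_{\al\be}$ and $\de_{\ga\de}$ survive. They give $2u$ times the other four permutations of $z$. The sum is $Cz$, and substitution in the remaining terms gives Eq.~(\ref{rank3}).

\subsection*{Rank two}
The RA state has
\[
Z_{\al\be,\ga}=z_{\al\be}\de_{\be\ga}+z_{\be\al}\de_{\al\ga}-\frac{1+\chi}nz_{\al\be}-u(z_{\al\ga}+z_{\be\ga})+2u\de_{\al\be}z_{\al\ga},
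\]
so that $Z_{\al\be,\al}=\omega_\chi z_{\be\al}$.

Before projection, the RR tensors are
\begin{align*}
B_M:&\quad\de_{\al\ga}z_{\be\de}+\de_{\al\de}z_{\be\ga}+\de_{\be\ga}z_{\al\de}+\de_{\be\de}z_{\al\ga},\\
B_D:&\quad2z_{\al\be}(\de_{\al\ga}\de_{\be\de}+\de_{\al\de}\de_{\be\ga}).
\end{align*}
Applying Eq.~(\ref{Pi}) to both pairs gives, for distinct indices,
\begin{gather*}
F_{\al\be,\ga\de}=f_1(z_{\al\be}+z_{\ga\de})+f_2(z_{\al\ga}+z_{\al\de}+z_{\be\ga}+z_{\be\de}),\\
Y_{\al\be\ga}=y_1z_{\be\ga}+y_2(z_{\be\al}+z_{\al\ga}),\qquad D_{\al\be}=y_0z_{\al\be}.
\end{gather*}
The $y$'s are those of Sec.~\ref{rung}. For $B_M$ we have $f_1=-2(1+\chi)v$ and $f_2=-u-2u^2$. For $B_D$ we have $f_1=4v$ and $f_2=2u^2$. Summing over $\al$ gives $M=\mu z$ with $\mu=(n-2)y_1-2y_2$. For unrestricted indices, $Y$ acquires the additional terms
\[
\tilde y_0\de_{\be\ga}z_{\al\be}-\tilde y(\de_{\al\be}z_{\al\ga}+\de_{\al\ga}z_{\be\al}).
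\]

To find the crossed term, we expand $F$ in Kronecker symbols in the same way. The terms that survive are
\begin{gather*}
(y_1-f_2)(\de_{\al\ga}z_{\be\de}+\de_{\be\de}z_{\al\ga})-f_1(\de_{\al\be}z_{\ga\de}+\de_{\ga\de}z_{\al\be})\\
{}+(y_0-4y_2+2f_1+2f_2)\de_{\al\ga}\de_{\be\de}z_{\al\be}+4f_2\de_{\al\be}\de_{\ga\de}z_{\al\ga},
\end{gather*}
with the second line present only for $\chi=1$. Therefore $C_M=(1+\chi)(y_1-f_1-f_2)$, and $C_D=y_0-4y_2+2f_1+6f_2$ for $\chi=1$. Substitution now gives Eq.~(\ref{rank2}).

\section{The antisymmetric blocks}

Here both ends of the rung have the same couplings, and all labels are summed, including L. By Eq.~(\ref{T}) we need the following coefficients of $\cN$ and of the identity, with $\kappa=b-2a$:
\begin{gather*}
k_1=c^2-2a^2-u\kappa^2,\qquad k_2=c(e-u\kappa),\qquad k_3=e^2-uc^2,\\
k_4=cf-2ae+2u\kappa e,\qquad k_5=e(f+2uc),\qquad j_1=\ell_R^2+2v\kappa^2-4c^2/n,\\
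j_2=\ell_R\ell_A-2v\kappa e-2cf/n,\qquad j_3=\ell_A^2+2ve^2-f^2/n .
\end{gather*}
Put also $k_0=(n-3)ac-k_2$ and $\bar\ell=\ell_A-\ell_R$. Restricting Sec.~\ref{rung} to $P=-1$ gives
\begin{gather*}
T_{[31]}=j_1,\qquad T_{[111]}=j_1+k_1-2ab,\qquad T_{[3]}=j_2+2ae-2k_3,\\
T_{[21]}=\begin{pmatrix}j_1+(1-3u)(k_1+ab)&2k_2\\ \frac32(1-3u)k_2&j_2-ae+k_3\end{pmatrix},\\
T_{[11]}=\begin{pmatrix}t_1&2uk_0&k_3\\(1-4u^2)k_0&t_2&k_5-ce\\(n-3)(1-4u^2)k_3&2(1-u)(k_5-ce)&j_3-e^2\end{pmatrix},\\
T_{[2]}=\begin{pmatrix}t_3&\bar\ell\\2\omega c^2\bar\ell&\ell_R(\ell_L-\ell_R)\end{pmatrix},\qquad
T_{[1]}=\begin{pmatrix}t_4&\bar\ell\\ \frac{n(n-3)}{n-1}e^2\bar\ell&\ell_A(\ell_L-\ell_A)\end{pmatrix},
\end{gather*}
where
\begin{align*}
t_1&=j_1+(1-2u)[(1+u)k_1+2uab]+(n-3)(1-4u^2)a^2,\\
t_2&=j_2+(1-u)(k_4-eb)+(1-2u)(ae-k_3),\\
t_3&=j_2+\omega(k_4+eb-2c^2)+(1+2u)(ae-k_3),\\
t_4&=\ell_R\ell_A+e\hat\mu+\omega cf-\omega(1+2u)c^2-(1+2v)e^2 .
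\end{align*}
The second states in $T_{[2]}$ and $T_{[1]}$ are the antisymmetric RL and AL states. Their entries follow from rule 1. Finally, $\tr_-T^3=\sum_\lambda d_\lambda\tr T_\lambda^3$.

The vertex (\ref{w1}) can also be treated directly, because it joins three replica pairs that form a triangle. Counting the free replica gives $\sigma_i=2(n-2)w^2$ and $\Delta=(n-2)w^2W$. The rung annihilates antisymmetric states of two disjoint pairs. If the pairs share a replica, it either interchanges them or replaces the shared replica by one of the $n-3$ others. Its nonzero antisymmetric eigenvalues are therefore $(n-4)w^2$ and $-2w^2$, and
\[
\tr_-T^3=\half n(n-1)\big[(n-4)^3-8(n-3)\big]w^6 .
\]
This provides a convenient test at $n=6$, $w=1$. The blocks above then have only the eigenvalues $2,-2,0$. The tetrahedra, summed over all labellings, give the required $n(n-1)(n-2)^2=480$.

\section{The two-loop term of $\Psi$}

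Set $w=1$, $R=1/k^2$ and $A=1/(k^2+1)$. Write $G_L=G_A+nB$, so that $G_A\to A$ and $B\to A^2/2$ as $n\to0$. In these variables all poles in $n$ cancel. With $*$ denoting convolution, Eqs.~(\ref{theta}) and (\ref{w1}) give the one-loop self-energies at $n=0$:
\begin{align*}
\Sigma_R&=4R*R-10R*A+4A*A-8R*B,\\
\Sigma_A&=6R*R-8A*A-32A*B,\\
\bar\Sigma&=\tfrac32R*R-12R*A+\tfrac{21}2A*A+16A*B-16B*B .
\end{align*}
Here $\bar\Sigma=\lim(\Sigma_L-\Sigma_A)/n$. The counterterm is $\Sigma_0=\Sigma_R(0)=(8\de-2)\tau$, and $\Psi_1=\int(6R-6A-8B)+\Sigma_R(0)$.

The two-loop tadpole, the nested bubble and the counterterm graphs together are the variation of $\Psi_1$ under
\begin{gather*}
R\to R+R^2(\Sigma_R-\Sigma_0),\qquad A\to A+A^2(\Sigma_A-\Sigma_0),\\
B\to B+A^3(\Sigma_A-\Sigma_0)+A^2\bar\Sigma .
\end{gather*}
Using $RA=R-A$, this variation is
\begin{equation}\label{nested}
\begin{aligned}
\int\big[&(8R^3-8R^2+18R-18A-4A^2)(\Sigma_R-\Sigma_0)\\
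&+(-18R+18A+12A^2+8A^3)(\Sigma_A-\Sigma_0)+8(A-R)\bar\Sigma\big].
\end{aligned}
\end{equation}
It is infrared finite near $d=6$, since $\Sigma_R-\Sigma_0$ vanishes at $k=0$.

The last line of Eq.~(\ref{Gamma}) contributes $\half\int_{kk'}\mathbf y(k)^T\mathsf K(k-k')\,\mathbf y(k')$, with $\mathbf y=(R^2,RA,A^2,RB)$. The limit of the tetrahedra (\ref{tet}), together with those having L lines, gives the symmetric matrix
{\small
\[
\frac{\mathsf K}8=\begin{pmatrix}
14R-14A-8B&-28R+12A&6R+8A&-16R\\
\cdot&38R+15A+32B&-4R-28A&20R+32A+32B\\
\cdot&\cdot&8R+8A-32B&-32A\\
\cdot&\cdot&\cdot&16R+32A
\end{pmatrix}.
\]}

Let $[X,Y,Z]=\int_{kk'}X(k)Y(k')Z(k-k')$. We add this term to Eq.~(\ref{nested}), take partial fractions and drop scaleless integrals. The result is $\Psi_2=J_0+J_1+J_2+J_3$, with $J_0=-8\Sigma_0\int(A^2+A^3)$ and
\begin{align*}
J_1&=-80[R^3,R,A]-32[R^3,R,A^2]-56[R^2,R^2,A]-16[R^2,R^2,A^2]\\
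&\quad+464[R^2,R,A]+144[R^2,R,A^2]\\
&\quad-312[R,R,A]-32[R,R,A^2]+48[R,R,A^3],\\
J_2&=32[R^3,A,A]-128[R^2,A,A]+64[R^2,A,A^2]\\
&\quad+24[R,A,A]-320[R,A,A^2]+32[R,A^2,A^2],\\
J_3&=88[A,A,A]+336[A,A,A^2]+32[A,A^2,A^2]\\
&\quad-64[A^2,A^2,A^2]-64[A,A,A^3]-128[A,A^2,A^3].
\end{align*}

For $J_1$ and $J_2$ we use the standard formulae \cite{DT}, with $\bar d=d/2$:
\begin{align*}
[R^i,R^j,A^l]&=\frac{\Gamma(\bar d-i)\Gamma(\bar d-j)\Gamma(i+j-\bar d)\Gamma(i+j+l-d)}{\Gamma(i)\Gamma(j)\Gamma(l)\Gamma(\bar d)},\\
[R^l,A^i,A^j]&=\frac{\Gamma(\bar d-l)\Gamma(i+l-\bar d)\Gamma(j+l-\bar d)\Gamma(i+j+l-d)}{\Gamma(i)\Gamma(j)\Gamma(\bar d)\Gamma(i+j+2l-d)} .
\end{align*}

For $J_3$, let $I(x,y,z)$ be the integral with three simple propagators of squared masses $x,y,z$. Put $\nu=d/2-1$ and $\varkappa=d-3$. Integration by parts gives \cite{DT}
\begin{multline*}
(x^2+y^2+z^2-2xy-2yz-2zx)\,\partial_xI=\varkappa(x-y-z)I\\
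+\nu\tau^2\big[(x-y+z)x^{\nu-1}y^\nu+(x+y-z)x^{\nu-1}z^\nu-2y^\nu z^\nu\big].
\end{multline*}
At $x=y=z=1$ this equation and its derivatives yield
\begin{gather*}
I_x=\tfrac13\varkappa I,\qquad I_{xy}=\tfrac19\varkappa(\varkappa+1)I+\tfrac13\nu^2\tau^2,\\
I_{xyz}=\tfrac1{27}\varkappa(\varkappa+5)(\varkappa-2)I+\tfrac19\nu^2(8\nu-11)\tau^2 .
\end{gather*}
Homogeneity gives $I_{xx}$ and $I_{xxy}$. Thus
\[
J_3=\big[88-112\varkappa+\tfrac{64}{27}\varkappa(2\varkappa^2+1)\big]I+\tfrac{32}9\nu^2(14\nu-11)\tau^2 .
\]
The dimensional shift \cite{Tarasov} reads $I^{(d-2)}=3I^{(d)}_{xy}$, and the two-dimensional value is $I^{(2)}=\mathcal C$. Applying the shift twice gives
\[
\frac I{\tau^2}=-\frac{3(2-\de)(5-7\de)}{4(1-2\de)(3-2\de)}+\frac32\,\mathcal C\de^2+O(\de^3).
\]

Expanding in $\de$, we obtain
\[
\begin{array}{c|ccc}
&1&\de&\de^2\\ \hline
J_0/\tau^2&-16&56&40\\
J_1/\tau^2&52&430/3&1598/9+52\pi^2/3\\
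J_2/\tau^2&-560&-248/3&-3616/9\\
J_3/\tau^2&524&-398/3&2714/9-508\,\mathcal C/3
\end{array}
\]
The first column sums to zero, so the double pole cancels as renormalisability requires. The other two columns give Eq.~(\ref{Psi2}).

\end{document}
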